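\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sp}{\mathrm{Sp}_{2n}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}

\title{Construction of Quantum Rank-Metric Codes\\
Beyond the Singleton Radius Using Error Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stacked quantum memory, a few faulty Clifford gates produce an error of low rank.
With $m$ layers and $n$ cells, a code that corrects rank $t$ with no failure at all
encodes at most $mn-2t\max\{m,2n\}$ qudits. The codes of Nizuka and Matsumoto attain
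this Singleton bound for $m=2n$, and those of Matsumoto and \"Ozbudak attain it on
every layout.

We show that a small failure probability allows a strictly higher asymptotic rate, and
we determine that rate. For every prime power $q$ we construct randomized stabilizer
codes that encode $(m-2t-s)(n-t-s)$ qudits and correct any noise of rank at most $t$
with failure probability at most $2q^{-s}$. Decoding is Gaussian elimination. For Pauli
errors, the encoder and the decoder need not share any randomness. Conversely, we prove
that no quantum code with vanishing failure probability, stabilizer or not, has an
asymptotic rate above $(1-2t/m)(1-t/n)$.

On the layout $m=2n$ and at rate $R$, the correctable rank grows asymptotically by the
factor $2/(1+\sqrt R)$. On very tall or very wide layouts it doubles. The codes are
degenerate and also exceed the quantum Hamming bound of the rank metric.
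\end{abstract}

\section{Introduction}\label{sec:intro}

A large quantum computer needs error correction that is matched to its architecture.
Delfosse and Z\'emor \cite{DZ} introduced the stacked quantum memory, in which one
Clifford circuit acts on $m$ layers of $n$ qubits at once. A Pauli error on this memory
is an $m\times2n$ matrix, and $f$ faulty gates produce a matrix of rank at most $4f$.
The basic question is how many logical qubits can be protected against errors of rank $t$.

Delfosse and Z\'emor gave CSS codes for odd $m=n$. Nizuka and Matsumoto \cite{NM} used
Hermitian self-orthogonal Gabidulin codes to obtain, for $m=2n$, codes with $2n(n-k)$
logical qubits and minimum rank distance $k+1$. Kim, Lee, Jeon and Kim \cite{KLJK}
determined the optimal CSS codes and proved erasure bounds for stabilizer codes.
Matsumoto and \"Ozbudak \cite{MO} then found the optimal minimum rank distance for all
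quantum codes, layouts and fields. By their result, exact correction of rank $t$ is
possible with
\begin{equation}\label{eq:exact}
  K_{\mathrm{exact}}=mn-2t\max\{m,2n\}
\end{equation}
logical qudits when this number is positive, and never with more. The minimum distance
therefore leaves no room for improvement.

Exact correction is, however, a stronger requirement than a memory needs. In the Hamming
metric over large alphabets, allowing a tiny error doubles the correctable radius
\cite{CGS,BGG}. Song and Hayashi \cite{SH} proved a similar result for quantum networks,
in a limit that corresponds to $m\to\infty$ with $n$ and $t$ fixed. On a general layout
one can use random codes \cite{BDSW,MTW}. They come without an efficient decoder, and
they reach approximately the quantum Hamming bound
\begin{equation}\label{eq:hamming}
  K_{\mathrm{Ham}}=mn-t(m+2n-t).
\end{equation}
For classical matrix channels the optimal rate is known \cite{MU,SKK}, and Silva,
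Kschischang and K\"otter \cite{SKK} attain it by error trapping. Their converse is a
packing argument, which does not apply to degenerate quantum codes.

In this paper, we show that when a small failure probability is allowed, the optimal
number of logical qudits is, to leading order,
\begin{equation}\label{eq:main}
  (m-2t)(n-t)\;=\;K_{\mathrm{Ham}}+t^2\;=\;K_{\mathrm{exact}}+t\,|m-2n|+2t^2 .
\end{equation}
The construction (Theorems~\ref{thm:code} and~\ref{thm:noseed}) is a quantum form of
error trapping. The matching upper bound (Theorem~\ref{thm:converse}) holds for all
quantum codes. It rests on an entropy comparison (Lemma~\ref{lem:compare}): on any
state, a random error of rank $t$ creates almost the same entropy as $t$ random row
erasures together with $t$ random column erasures.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:def} defines
correction with a small failure probability. Section~\ref{sec:trap} recalls classical
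error trapping. Section~\ref{sec:construction} gives the construction, and
Section~\ref{sec:converse} proves the upper bound. Section~\ref{sec:comparison} compares
the parameters with earlier ones, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

This section collects the standard facts that we use. Throughout, $q$ is a prime power.
The case of qubits is $q=2$.

\subsection{Stacked Quantum Memory and Stabilizer Codes}

The memory has $m$ layers and $n$ cells, and each of its $mn$ positions holds a qudit of
dimension $q$. Fix a nontrivial additive character $\chi$ of $\F$, and put
$X(x)|y\rangle=|y+x\rangle$ and $Z(z)|y\rangle=\chi(zy)|y\rangle$. A \emph{label} is a
matrix
\[
  E=(x_1,\dots,x_n\mid z_1,\dots,z_n)\in\F^{m\times2n},\qquad x_j,z_j\in\F^m .
\]
The Pauli operator $P(E)$ acts on layer $i$ of cell $j$ as $X((x_j)_i)Z((z_j)_i)$. Thus
$(x_j;z_j)\in\F^{2m}$ is the error on cell $j$, and $P(E)P(E')$ equals $P(E+E')$ up to a
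phase. Commutation is governed by the symplectic product
\[
  \langle E,E'\rangle=\sum_{j=1}^n(x_j\cdot z_j'-z_j\cdot x_j')
  =\operatorname{tr}(EJE'^{T}),\qquad
  J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.
\]
We use the same product on one cell, $\F^{2m}$, and on one layer, $\F^{2n}$, and write
$\perp$ for the dual. Every linear map of labels that preserves the product is induced
by a Clifford unitary. Let $\Sp=\{\Gamma:\Gamma J\Gamma^T=J\}$. For $\Gamma\in\Sp$, the
map $E\mapsto E\Gamma$ is induced by $U_\Gamma^{\otimes m}$, where $U_\Gamma$ is a
Clifford unitary on one layer.

A linear space of labels $C\subset C^\perp$ defines a stabilizer code with $mn-\dim C$
logical qudits \cite{KKKS}. After an error $P(E)$, the syndrome measurement gives
$\langle c,E\rangle$ for all $c\in C$. The correction $P(\hat E)^\dagger$ restores the
state whenever $E-\hat E\in C$.

\subsection{Faulty Clifford Circuits}\label{sec:faults}

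A \emph{rank-$t$ channel} is a quantum channel whose Kraus operators are linear
combinations of operators $P(E)$ with $\rank E\le t$.

Consider a circuit of gates $U_\Gamma^{\otimes m}$, each acting on one or two cells.
Suppose that $f$ of the gates are followed by arbitrary noise on their cells. A label on
two cells has rank at most $4$, moving it through a gate preserves its rank, and rank is
subadditive. Hence the faulty circuit equals a rank-$4f$ channel followed by the ideal
circuit \cite{DZ,NM,MO}.

\subsection{Entropy}

We write $H$ for the von Neumann entropy to base $q$, and $I$ for mutual information.
The coherent information is $I_c(\sR\rangle\sQ)=H(\sQ)-H(\sR\sQ)$. Besides subadditivity
and the Araki--Lieb inequality, we use the following facts \cite[Chapters 11, 12]{NC}.
\begin{itemize}
\item Strong subadditivity, in the two forms $I(A:B)\le I(A:BB')$ and
\begin{equation}\label{eq:wm}
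  H(AB)+H(AB')\ge H(B)+H(B').
\end{equation}
\item If $u$ and $w$ are classical, then $0\le I(u:\sQ\mid w)\le H(u)$.
\item Data processing: a channel on $\sQ$ does not increase $I_c(\sR\rangle\sQ)$.
\item The quantum Fano inequality: a state of $2K$ qudits that has fidelity at least
$1-\varepsilon$ with a pure state has entropy at most $1+2\varepsilon K$.
\end{itemize}
The fidelity of a state $\rho$ with a pure state $\psi$ means
$\langle\psi|\rho|\psi\rangle$.

\section{Quantum Rank-Metric Codes with Small Failure Probability}\label{sec:def}

A code corrects all rank-$t$ channels exactly if and only if its minimum rank distance
is at least $2t+1$. Equation~\eqref{eq:exact} therefore comes from the following
theorem, which we state in our notation.

\begin{theorem}[{Matsumoto--\"Ozbudak \cite[Theorems 3.3 and 6.1]{MO}}]\label{thm:MO}
A quantum code of dimension greater than one and minimum rank distance $d$ exists if and
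only if $\max\{m,2n\}(d-1)<mn$. The largest dimension is then
$q^{mn-\max\{m,2n\}(d-1)}$.
\end{theorem}

We keep the same noise and relax the requirement on the recovery. A
\emph{$(t,\varepsilon)$-code} with $K$ logical qudits consists of a classical random
seed $\omega$, encoding channels $\mathcal E_\omega$ from $K$ qudits to the memory, and
decoding channels $\mathcal D_\omega$. We require that
\begin{equation}\label{eq:def}
  \Ex_\omega\,\langle\psi|\,
  (\mathrm{id}\otimes\mathcal D_\omega\mathcal N\mathcal E_\omega)
  (|\psi\rangle\langle\psi|)\,|\psi\rangle\ \ge\ 1-\varepsilon
\end{equation}
for every rank-$t$ channel $\mathcal N$ and every pure state $\psi$ of a reference
system and the $K$ qudits. The noise is thus worst-case, but it does not depend on the
seed. We write $K^*(m,n,t,\varepsilon)$ for the largest possible $K$.

\section{Error-Trapping Method by Silva, Kschischang and K\"otter}\label{sec:trap}

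Our construction starts from the following classical scheme \cite{SKK}. The sender of an
$m\times N$ matrix sets its first $h$ rows and first $h$ columns to zero, where $h$ is
slightly larger than $t$. The receiver sees the error itself in these positions. For a
random error of rank $t$, the $h\times h$ corner has rank $t$ with high probability. The
observed rows and columns then determine the rest of the error.

The scheme cannot be applied directly to labels. A row of a label contains both the $X$
part and the $Z$ part of the error on the same qudits, and these cannot be measured
together. We therefore keep only a column trap, which reads $X$ parts. It reveals the
column space of the error, and this turns the error on every other cell into an erasure.
The $Z$ part of the error on the trap is never learned, and it does no harm.

\section{Construction of Quantum Rank-Metric Codes Using Error Trapping}
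\label{sec:construction}

Fix integers $t\ge1$ and $s\ge0$ such that
\begin{equation}\label{eq:hr}
  h:=t+s<n,\qquad r:=2t+s<m .
\end{equation}

\subsection{Code Construction Procedure}

The seed consists of three independent and uniformly distributed objects: a matrix
$\Gamma\in\Sp$, an $r$-dimensional subspace $D\subset\F^{2m}$ with $D\subset D^\perp$,
and a label $E_0$. Encoding has three steps.
\begin{enumerate}
\item Prepare all qudits of cells $1,\dots,h$ in $|0\rangle$. These cells are the
\emph{trap}.
\item In each of the other $n-h$ cells, encode $m-r$ logical qudits with the stabilizer
code of $D$.
\item Apply $U_\Gamma^{\otimes m}$, and then $P(E_0)$.
\end{enumerate}
The result is a stabilizer code with check space $C=C_0\Gamma$, where
\[
  C_0=\{E:\ x_j=0\text{ for }j\le h,\quad (x_j;z_j)\in D\text{ for }j>h\}.
\]
The label $E_0$ affects the eigenvalues of the checks but not the check space. Since
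$\dim C=hm+r(n-h)$, the number of logical qudits is
\begin{equation}\label{eq:K}
  K=(m-r)(n-h)=(m-2t-s)(n-t-s).
\end{equation}

Let $E$ be an error, and let $x_j,z_j$ now denote the columns of $E'=E\Gamma^{-1}$. We
have $\langle c\Gamma,E\rangle=\langle c,E'\rangle$ for $c\in C_0$. So the syndrome
consists of the \emph{trap matrix} $(x_1,\dots,x_h)$ and, for each $j>h$, the class of
$(x_j;z_j)$ modulo $D^\perp$. Decoding also has three steps.
\begin{enumerate}
\item Compute $W=\operatorname{span}\{x_1,\dots,x_h\}\subset\F^m$.
\item For $j\le h$, put $(\hat x_j;\hat z_j)=(x_j;0)$. For $j>h$, solve for
$(\hat x_j;\hat z_j)\in W\times W$ in the measured class modulo $D^\perp$. Declare
failure unless there is exactly one solution.
\item Let $\hat E'$ be the label with these columns. Apply $P(\hat E'\Gamma)^\dagger$.
\end{enumerate}
To obtain the channel $\mathcal D_\omega$, we finally invert the encoding.

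\subsection{Evaluation of Parameters and Derivation of the Failure Probability}

For $v\in\F^{2n}$, let $\pi_\Gamma(v)\in\F^h$ consist of the first $h$ coordinates of
$v\Gamma^{-1}$. The trap matrix is obtained by applying $\pi_\Gamma$ to each row of $E$.

\begin{lemma}\label{lem:hash}
Let $V\subset\F^{2n}$ and $V'\subset\F^{2m}$ be fixed subspaces. Then
\[
  \Pr[\pi_\Gamma\text{ is not injective on }V]\le q^{\dim V-h},\qquad
  \Pr[V'\cap D^\perp\ne\{0\}]\le q^{\dim V'-r}.
\]
\end{lemma}
\begin{proof}
A symplectic group is transitive on the nonzero vectors. Hence a fixed $v\neq0$ satisfies
$\pi_\Gamma(v)=0$ with probability $(q^{2n-h}-1)/(q^{2n}-1)\le q^{-h}$. Likewise, a fixed
$w\ne0$ lies in $D^\perp$ with probability $(q^{2m-r}-1)/(q^{2m}-1)\le q^{-r}$. The
union bound gives both claims.
\end{proof}

\begin{lemma}\label{lem:pauli}
Let $E$ be a fixed label of rank at most $t$. With probability at least $1-2q^{-s}$ over
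$(\Gamma,D)$, the decoder finds $\hat E'$ with $E-\hat E'\Gamma\in C$.
\end{lemma}
\begin{proof}
Let $V$ be the row space of $E$, and let $W_E$ be its column space. By
Lemma~\ref{lem:hash}, except with probability $q^{t-h}+q^{2t-r}=2q^{-s}$, the map
$\pi_\Gamma$ is injective on $V$ and $(W_E\times W_E)\cap D^\perp=\{0\}$. Assume both
conditions.

The matrix $E'=E\Gamma^{-1}$ also has column space $W_E$. By the first condition, its
first $h$ columns have rank $\dim V=\dim W_E$. Hence $W=W_E$. For $j>h$, the true error
$(x_j;z_j)$ is therefore a solution in step 2, and by the second condition it is the only
one. Thus $E'-\hat E'$ vanishes outside the columns $z_1,\dots,z_h$, and so it lies in
$C_0$.
\end{proof}

\begin{theorem}\label{thm:code}
Under \eqref{eq:hr}, the construction is a $(t,2q^{-s})$-code with $(m-2t-s)(n-t-s)$
logical qudits. The correction is computed from the syndrome with
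$O((m+n)\,n\,(t+s))$ operations in $\F$.
\end{theorem}
\begin{proof}
Let $\mathcal N$ have Kraus operators $\sum_E c_{k,E}P(E)$, where $E$ runs over the
labels of rank at most $t$. The encoder ends with $P(E_0)$, and the decoder may be taken
to begin with $P(E_0)^\dagger$. Conjugation by $P(E_0)$ multiplies $P(E)$ by a character
of $E_0$, and distinct labels $E$ give distinct characters. Averaging over $E_0$ therefore
removes all cross terms. What remains is the channel that applies $P(E)$ with probability
$\sum_k|c_{k,E}|^2$, independently of $(\Gamma,D)$. By Lemma~\ref{lem:pauli}, the state
is restored exactly with probability at least $1-2q^{-s}$. This gives \eqref{eq:def}.

A basis of $W$ costs $O(mh^2)$ operations. The linear system in step 2 has the same
matrix for every cell, of size at most $r\times2h$. Forming and reducing it costs
$O(mrh+r^3)$, and each cell then costs $O(r^2+mh)$. This yields $\hat E'$ as a product of
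two matrices with inner dimension at most $h$, so $\hat E'\Gamma$ costs $O(hn^2+hmn)$.
The total is as stated, because $h\le r\le2h$, $h<n$ and $r<m$.
\end{proof}

\begin{remark}
A stacked Clifford circuit with symplectic matrix $\Gamma'$ takes $C_0\Gamma$ to
$C_0\Gamma\Gamma'$. The output code thus belongs to the same family, and the same decoder
applies to it. By Section~\ref{sec:faults}, it corrects $\lfloor t/4\rfloor$ faulty
gates with failure probability at most $2q^{-s}$. As in \cite{DZ,NM,MO}, encoding and
syndrome measurement are assumed to be perfect.
\end{remark}

\subsection{Removal of the Shared Seed}

The faults in \cite{DZ,NM} are Pauli errors. For such faults the decoder does not have to
be told the seed. We first reduce the seeds to a short list, as in Ahlswede's elimination
technique \cite{Ahl}. We then show that the trap identifies the seed that was used.

\begin{theorem}\label{thm:noseed}
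Let $0<\varepsilon<1$ and $L=\lceil4mn/\varepsilon\rceil$. Suppose that \eqref{eq:hr}
holds and $q^{s-1}\ge(4L/\varepsilon)^2$. Then there are one fixed encoding channel and
one fixed decoding channel for $(m-2t-s)(n-t-s)$ qudits with the following property. For
every Pauli error of rank at most $t$ and every pure input $\psi$, possibly entangled with
a reference, the output has fidelity at least $1-\varepsilon$ with $\psi$.
\end{theorem}
\begin{proof}
Draw independent pairs $(\Gamma_i,D_i)$ for $1\le i\le L$, and take $E_0=0$. Let $Z_i$ be
the span of rows $n+1,\dots,n+t+1$ of $\Gamma_i$. Since $t+1\le h$, every label with all
rows in $Z_i$ is a check of code $i$. We claim that the pairs can be fixed so that:
\begin{enumerate}
\item[(a)] each label of rank at most $t$ is corrected by all but at most $2mn$ of the
$L$ codes;
\item[(b)] $\pi_{\Gamma_j}$ is injective on $Z_i$ whenever $i\neq j$.
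\end{enumerate}
There are at most $q^{2mn}$ labels, and $2Lq^{-s}\le1/q$. So by Lemma~\ref{lem:pauli},
(a) fails with probability at most $q^{2mn}(2Lq^{-s})^{2mn+1}\le1/2$. By
Lemma~\ref{lem:hash}, (b) fails with probability at most $L^2q^{1-s}\le1/16$. This proves
the claim.

The encoder picks $i$ uniformly, encodes with code $i$, and discards $i$. Let $\Pi_j$ be
the projector onto the outcomes for which the trap matrix of code $j$ has rank at most
$t$. The decoder measures $\{\Pi_j,I-\Pi_j\}$ for $j=1,2,\dots,L$. At the first outcome
$\Pi_j$ it stops and decodes with code $j$. If there is no such outcome, it outputs a
fixed state.

Fix $i$ and an error $E$ of rank at most $t$. Let $\varphi$ be the state vector after the
encoding and the error. Then $\Pi_i\varphi=\varphi$. Now let $j\ne i$. The vector
$\varphi$ is an eigenvector of $P(M)$ for every $M$ with rows in $Z_i$. So the
distribution of the trap matrix of code $j$ is invariant under adding any matrix with rows
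in $\pi_{\Gamma_j}(Z_i)$. By (b), this space has dimension $t+1$, and it therefore
projects onto some $t+1$ coordinates. The corresponding $t+1$ columns of the trap matrix
are jointly uniform. They are linearly dependent with probability at most
$q^{t+1-m}\le q^{-s}$. Hence $\|\Pi_j\varphi\|\le q^{-s/2}$.

The branch in which the decoder stops at $i$ is
$\varphi'=\Pi_i(I-\Pi_{i-1})\cdots(I-\Pi_1)\varphi$. Telescoping gives
$\|\varphi'-\varphi\|\le Lq^{-s/2}$. If code $i$ corrects $E$, its decoder maps $\varphi$
to $\psi$. This branch then contributes at least
$|\langle\varphi|\varphi'\rangle|^2\ge1-2Lq^{-s/2}$ to the fidelity. By (a), the average
over $i$ is at least $1-2mn/L-2Lq^{-s/2}\ge1-\varepsilon$.
\end{proof}

The hypothesis on $s$ is met with $s=O(\log(mn/\varepsilon))$.

\subsection{Construction Example for $m=4$, $n=2$, $t=1$}

We take $q=2$ and $s=0$. The probability bound is empty at this size, and the example only
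illustrates the decoder.
\begin{enumerate}
\item Let $\Gamma=I$ and $E_0=0$. Cell 1 is the trap. Cell 2 holds two logical qubits in
the code with checks $XXXX$ and $ZZZZ$.
\item Let the error be $YYYI$ on cell 1 and $XXXI$ on cell 2. Its label is
$(1,1,1,0)^T(1,1\mid1,0)$, which has rank one.
\item The trap reads $(1,1,1,0)^T$. The candidates on cell 2 are therefore $IIII$, $XXXI$,
$ZZZI$ and $YYYI$. Their syndromes are distinct, so the decoder selects $XXXI$.
\item The decoder applies $XXXI$ to both cells. The remaining error is $ZZZI$ on the trap,
which is a stabilizer.
\end{enumerate}

\section{Upper Bound for Arbitrary Quantum Codes}\label{sec:converse}

We now show that \eqref{eq:K} is optimal to leading order. Let $u_1,u_2,\ldots\in\F^m$ be
column vectors and $v_1,v_2,\ldots\in\F^{2n}$ be row vectors, all independent and uniform.
Let $\mathcal N_t$ be the rank-$t$ channel that applies $P(u_1v_1+\dots+u_tv_t)$. The
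upper bound uses only this channel.

\subsection{Comparison of Rank Errors with Erasures}

Let $\sigma$ be a state of a system $\sQ$ that consists of the memory and any
finite-dimensional auxiliary system. Apply the error $\sum_{i=1}^{a+b+c}u_iv_i$ to the
memory, and keep the vectors $u_i,v_i$ in classical registers. Define
\[
  F_\sigma(a,b,c)=H(\sQ\mid u_1,\dots,u_a,\ v_{a+1},\dots,v_{a+b}).
\]
A term $uv$ with $u$ revealed is a \emph{row erasure}, and one with $v$ revealed is a
\emph{column erasure}, as in classical rank-metric decoding \cite{SKK08}. So
$F_\sigma(a,b,c)$ is the average entropy after $a$ row erasures, $b$ column erasures and
$c$ errors.

\begin{lemma}\label{lem:local}
The function $F=F_\sigma$ is nondecreasing in each argument. Raising $a$, $b$ or $c$ by
one increases it by at most $2n$, $m$ or $m+2n$, respectively. Moreover,
\begin{align}
  F(a,b,c+1)+F(a,b,c)&\le F(a+1,b,c)+F(a,b+1,c),\label{eq:up}\\
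  2F(a,b,c+1)&\ge F(a+1,b,c+1)+F(a,b+1,c).\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
The terms $u_iv_i$ are independent and identically distributed, and conjugations by Pauli
operators commute. Hence
$F_\sigma(a+a',b+b',c+c')=\Ex\,F_{\sigma'}(a',b',c')$, where $\sigma'$ is the state after
$a$ row erasures, $b$ column erasures and $c$ errors, conditioned on the revealed vectors.
It therefore suffices to treat $a=b=c=0$ for an arbitrary state.

First apply a single term $uv$. Then $F(0,0,0)$, $F(1,0,0)$, $F(0,1,0)$ and $F(0,0,1)$
equal $H(\sQ\mid u,v)$, $H(\sQ\mid u)$, $H(\sQ\mid v)$ and $H(\sQ)$, respectively. The
three increments are $I(v:\sQ\mid u)$, $I(u:\sQ\mid v)$ and $I(u,v:\sQ)$, which obey the
stated bounds. Since $u$ and $v$ are independent,
\[
  H(\sQ)-H(\sQ\mid u)=I(u:\sQ)\le I(u:\sQ,v)=H(\sQ\mid v)-H(\sQ\mid u,v).
\]
This is \eqref{eq:up}.

Next apply two terms. We have
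\[
  u_1v_1+u_2v_2=u_1(v_1+v_2)+(u_2-u_1)v_2,
\]
and $(u_1,\,v_1+v_2,\,u_2-u_1,\,v_2)$ is again uniformly distributed. So the joint state
of $(u_1,v_1+v_2,\sQ)$ equals that of $(u_1,v_1,\sQ)$. Since $v_1+v_2$ is independent of
$(u_1,v_1)$, we obtain
\begin{align*}
  I(v_1:\sQ\mid u_1)&=I(v_1+v_2:\sQ,u_1)\\
  &\le I(v_1+v_2:\sQ,u_1,v_1)=I(v_2:\sQ\mid u_1,v_1).
\end{align*}
A term with both vectors revealed is a known unitary and does not change the entropy. The
left side is therefore $F(1,0,1)-F(0,0,1)$, and the right side is $F(0,0,1)-F(0,1,0)$.
This is \eqref{eq:low}.
\end{proof}

\begin{lemma}\label{lem:compare}
For every state $\sigma$ and every $t\ge1$,
\[
  -2n\sqrt{t/2}\ \le\ F_\sigma(0,0,t)-F_\sigma(t,t,0)\ \le\ (m+2n)\sqrt{t/2}.
\]
\end{lemma}
\begin{proof}
Write $y_+=\max\{y,0\}$. A random variable $Y$ of mean $t$ satisfies
\begin{equation}\label{eq:dev}
  \Ex(Y-t)_+=\Ex(t-Y)_+=\tfrac12\Ex|Y-t|\le\tfrac12\sqrt{\operatorname{Var}Y}.
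\end{equation}

For the upper bound, let $\xi_1,\dots,\xi_{2t}$ be independent fair bits, and put
\[
  G_j=\Ex\,F\Bigl(\sum_{i\le j}\xi_i,\ \sum_{i\le j}(1-\xi_i),\ \sum_{i>j}\xi_i\Bigr).
\]
Conditioning on all bits except $\xi_j$ and applying \eqref{eq:up} gives $G_{j-1}\le G_j$.
Hence $\Ex F(0,0,Y)\le\Ex F(Y,2t-Y,0)$, where $Y=\sum_i\xi_i$ has mean $t$ and variance
$t/2$. By the bounds on the increments of $F$,
\begin{align*}
  F(0,0,t)&\le F(0,0,Y)+(m+2n)(t-Y)_+,\\
  F(Y,2t-Y,0)&\le F(t,t,0)+2n(Y-t)_++m(t-Y)_+ .
\end{align*}
Taking expectations and using \eqref{eq:dev} proves the upper bound.

For the lower bound, apply \eqref{eq:low} repeatedly to the first term on its right side.
Since $F$ is bounded, this gives
\[
  F(a,b,c+1)\ge\sum_{k\ge0}2^{-k-1}F(a+k,b+1,c).
\]
The weights form a geometric distribution with mean $1$ and variance $2$. Using this
inequality $t$ times, we get $F(0,0,t)\ge\Ex F(Y',t,0)$, where $Y'$ has mean $t$ and
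variance $2t$. Finally $F(Y',t,0)\ge F(t,t,0)-2n(t-Y')_+$, and
$\Ex(t-Y')_+\le\sqrt{t/2}$ by \eqref{eq:dev}.
\end{proof}

\subsection{Coherent Information after Erasures}

The erased subspaces are random, and the bilinear forms may be degenerate on them. The
next lemma shows that, after a change of basis, they still contain almost $t$ whole layers
and almost $t/2$ whole cells. Let
$\mathrm O_m=\{\Lambda\in\F^{m\times m}:\Lambda^T\Lambda=I\}$.

\begin{lemma}\label{lem:frames}
Let $1\le t\le\min\{m,2n\}$. Let $W\subset\F^m$ and $V\subset\F^{2n}$ each be spanned by
$t$ independent uniform vectors. There are nonnegative integers $a=a(W)\le t$ and
$b=b(V)\le t/2$ with the following properties.
\begin{enumerate}
\item $W$ contains the first $a$ columns of some matrix in $\mathrm O_m$, and
$\Ex\,a\ge t-7/2$.
\item $V$ contains rows $1,\dots,b$ and $n+1,\dots,n+b$ of some matrix in $\Sp$, and
$\Ex\,2b\ge t-2$.
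\end{enumerate}
\end{lemma}
\begin{proof}
In either case, let $w_1,\dots,w_t$ be the spanning vectors, and let $N\ge t$ be the
ambient dimension. Let $g$ be the rank of their Gram matrix, taken for the dot product or
the symplectic product, respectively. Fix $y\in\F^t$ with some $y_i\neq0$. The vector
$\sum_jy_jw_j$ is uniform and independent of $(w_j)_{j\ne i}$. If $y$ is in the kernel of
the Gram matrix, this vector is orthogonal to those $t-1$ vectors. This has probability at
most $q^{-N}+q^{1-t}$. Therefore
\[
  \Ex\,q^{t-g}\le1+q^{t-N}+q\le q^2,
\]
and Jensen's inequality gives $\Ex\,g\ge t-2$. In the span, a complement of the radical is
a nondegenerate subspace of dimension $g$.

In the symplectic case, a symplectic basis of this subspace extends to one of $\F^{2n}$.
We take $b=g/2$.

For the dot product, take $a=0$ if $g=0$, and assume now that $g\ge1$. Let $q$ be odd. The
form on the subspace is equivalent to $\operatorname{diag}(1,\dots,1,\delta)$, so there
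are $g-1$ orthonormal vectors in $W$. By Witt's theorem \cite{Tay}, they extend to an
orthonormal basis of $\F^m$. We take $a=g-1$.

Let $q$ be even. With probability $q^{-t}$ all $w_i\cdot w_i$ vanish, and then we take
$a=0$. Otherwise the form on the subspace is not alternating. A nondegenerate symmetric
form over $\F$ that is not alternating has an orthonormal basis \cite{Alb}. Let
$e_1,\dots,e_g$ be such a basis of the subspace. The orthogonal complement of
$e_1,\dots,e_{g-1}$ in $\F^m$ is nondegenerate and contains $e_g$, so it has an
orthonormal basis too. We again take $a=g-1$.

In all cases, $\Ex\,a\ge\Ex\,g-1-tq^{-t}\ge t-7/2$.
\end{proof}

The proof of the following lemma ends with the two-region argument behind the quantum
Singleton bound \cite{CC}. Regions made of layers and cells were used for exact codes in
\cite[Proposition III.2]{KLJK}.

\begin{lemma}\label{lem:erasure}
Let $1\le t\le\min\{m/2,n\}$. Let $\rho$ be a state of a reference $\sR$ and the memory,
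and let $\bar\rho$ be its marginal on the memory. Then
\[
  F_{\bar\rho}(t,t,0)-F_\rho(t,t,0)\le(m-2t+7)(n-t+2).
\]
\end{lemma}
\begin{proof}
For a space of labels $T$, let $\Phi(T)$ be the coherent information from $\sR$ to the
memory after a uniformly random error from $T$ acts on $\rho$. By data processing,
$T'\subset T$ implies $\Phi(T)\le\Phi(T')$.

Put $W=\operatorname{span}\{u_1,\dots,u_t\}$ and
$V=\operatorname{span}\{v_{t+1},\dots,v_{2t}\}$. Given the revealed vectors, the error
$\sum_{i\le2t}u_iv_i$ is uniform on
\[
  T(W,V)=\{E_1+E_2:\ \text{the columns of $E_1$ lie in $W$, the rows of $E_2$ lie in $V$}\}.
\]
So the quantity to be bounded is $\Ex\,\Phi(T(W,V))$.

Take $a$ and $b$ from Lemma~\ref{lem:frames}. They are independent, with $2a\le m$ and
$2b\le n$. Let $A_1$ be the set of qudits that lie in layers $1,\dots,a$ or in cells
$1,\dots,b$. Let $A_2$ be the set of those in layers $a+1,\dots,2a$ or in cells
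$b+1,\dots,2b$. Let $T_i$ be the space of labels supported on $A_i$. By
Lemma~\ref{lem:frames}, $T(W,V)\supset\Lambda_0T_1\Gamma_0$ for some
$\Lambda_0\in\mathrm O_m$ and $\Gamma_0\in\Sp$.

Choose $(\Lambda,\Gamma)\in\mathrm O_m\times\Sp$ uniformly and independently of $(W,V)$.
Then $\Lambda T(W,V)\Gamma=T(\Lambda W,V\Gamma)$ has the same distribution as $T(W,V)$.
Also, $(\Lambda\Lambda_0,\Gamma_0\Gamma)$ is uniform and independent of $(a,b)$. Hence
\begin{equation}\label{eq:sym}
  \Ex\,\Phi(T(W,V))\le\Ex\,\Phi(\Lambda T_1\Gamma)=\Ex\,\Phi(\Lambda T_2\Gamma).
\end{equation}
The equality holds because permutations of layers belong to $\mathrm O_m$ and permutations
of cells belong to $\Sp$.

Now fix $a,b,\Lambda,\Gamma$. The map $E\mapsto\Lambda E\Gamma$ preserves the symplectic
product, so it is induced by a Clifford unitary $U$. Below, entropies refer to the state
$U^\dagger\rho U$. Let $A_0$ be the complement of $A_1\cup A_2$, which has
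$(m-2a)(n-2b)$ qudits. Put $B_1=A_2\setminus A_1$ and $B_2=A_1\setminus A_2$. A uniform
error from $T_i$ replaces $A_i$ by a maximally mixed state. Therefore
$\Phi(\Lambda T_i\Gamma)=H(A_0B_i)-H(\sR A_0B_i)$. By \eqref{eq:wm} with $A=\sR A_0$, and
then by subadditivity,
\begin{align*}
  \Phi(\Lambda T_1\Gamma)+\Phi(\Lambda T_2\Gamma)
  &\le H(A_0B_1)-H(B_1)+H(A_0B_2)-H(B_2)\\
  &\le2H(A_0)\le2(m-2a)(n-2b).
\end{align*}
With \eqref{eq:sym}, this gives
$\Ex\,\Phi(T(W,V))\le\Ex(m-2a)\,\Ex(n-2b)\le(m-2t+7)(n-t+2)$.
\end{proof}

\subsection{Derivation of the Optimal Rate}

Put
\[
  K_{\mathrm{up}}=(m-2t+7)(n-t+2)+(m+4n)\sqrt{t/2}.
\]

\begin{theorem}\label{thm:converse}
Let $1\le t\le\min\{m/2,n\}$ and $0\le\varepsilon<1/4$. Every $(t,\varepsilon)$-code with
$K$ logical qudits satisfies
\[
  (1-4\varepsilon)K\le K_{\mathrm{up}}+2 .
\]
This holds even if \eqref{eq:def} is required only for $\mathcal N=\mathcal N_t$.
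\end{theorem}
\begin{proof}
Let $\psi$ be the maximally entangled state of a reference $\sR$ and the $K$ logical
qudits. Some value of the seed gives fidelity at least $1-\varepsilon$ for $\psi$ and
$\mathcal N_t$. Fix this value. Let $\rho$ be the state of $\sR$ and the memory after
encoding, and let $\bar\rho$ be its marginal on the memory. After $\mathcal N_t$, the
coherent information is
\[
  I_c=F_{\bar\rho}(0,0,t)-F_\rho(0,0,t).
\]
Apply the upper bound of Lemma~\ref{lem:compare} to $\bar\rho$ and its lower bound to
$\rho$. Together with Lemma~\ref{lem:erasure}, this gives
\begin{equation}\label{eq:Icup}
  I_c\le F_{\bar\rho}(t,t,0)-F_\rho(t,t,0)+(m+4n)\sqrt{t/2}\le K_{\mathrm{up}}.
\end{equation}
Let $\sR'$ be the output of the decoder. Data processing, the Araki--Lieb inequality and
the Fano inequality give, in this order,
\begin{equation}\label{eq:Iclow}
  I_c\ge H(\sR')-H(\sR\sR')\ge H(\sR)-2H(\sR\sR')\ge K-2(1+2\varepsilon K).
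\end{equation}
The theorem follows from \eqref{eq:Icup} and \eqref{eq:Iclow}.
\end{proof}

\begin{corollary}\label{cor:rate}
Let $m,n\to\infty$ and $t\ge1$, with $t/m\to\mu$ and $t/n\to\nu$. Let $\varepsilon\to0$
with $\log(1/\varepsilon)=o(\min\{m,n\})$. Then
\[
  \frac{K^*(m,n,t,\varepsilon)}{mn}\ \longrightarrow\ (1-2\mu)_+\,(1-\nu)_+ .
\]
\end{corollary}
\begin{proof}
If the claimed limit is positive, Theorem~\ref{thm:code} with
$s=\lceil\log_q(2/\varepsilon)\rceil$ attains it. For the upper bound, note that $K^*$ is
nonincreasing in $t$. Apply Theorem~\ref{thm:converse} with
$t'=\min\{t,\lfloor m/2\rfloor,n\}$, for which $(m+4n)\sqrt{t'}=o(mn)$.
\end{proof}

Coding jointly over many memories does not raise this rate.

\begin{corollary}\label{cor:capacity}
For $1\le t\le\min\{m/2,n\}$, the quantum capacity $\mathcal Q(\mathcal N_t)$, in qudits
per use, satisfies
\[
  (m-2t)(n-t)-(m+n)\lceil\log_q mn\rceil-10\ \le\ \mathcal Q(\mathcal N_t)\ \le\
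  K_{\mathrm{up}} .
\]
\end{corollary}
\begin{proof}
The capacity is the supremum of $I_c/\ell$ over all $\ell$ and all inputs to $\ell$ uses
of the channel \cite{Dev}. Put $s=\lceil\log_qmn\rceil$. If \eqref{eq:hr} fails, the lower
bound is negative. Otherwise Theorem~\ref{thm:code} and \eqref{eq:Iclow} give an input
with $I_c\ge K-10$, where $K\ge(m-2t)(n-t)-s(m+n)$.

For the upper bound, replace errors by erasures in one memory at a time. Each step is
Lemma~\ref{lem:compare}, conditioned on the vectors revealed so far, with the other
memories in the auxiliary system. The total cost is at most $\ell(m+4n)\sqrt{t/2}$. Then
carry out the proof of Lemma~\ref{lem:erasure} with independent
$(a_k,b_k,\Lambda_k,\Gamma_k)$ for the $\ell$ memories, taking for $A_1$ and $A_2$ the
unions of the corresponding regions. Now $A_0$ has $\sum_k(m-2a_k)(n-2b_k)$ qudits, and we
obtain $I_c\le\ell K_{\mathrm{up}}$.
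\end{proof}

\section{Comparison with Conventional Methods}\label{sec:comparison}

We compare codes on the same layout and against the same rank $t$.
Table~\ref{tab:formulas} lists the parameters. Table~\ref{tab:values} evaluates
\eqref{eq:exact}, \eqref{eq:hamming} and \eqref{eq:K} for qubits with $s=21$, for which
the failure probability is below $10^{-6}$.

\begin{table}[htbp]
\centering\small
\caption{Codes Correcting Errors of Rank $t$}\label{tab:formulas}
\begin{tabular}{llll}
\toprule
 & Nizuka--Matsumoto & Matsumoto--\"Ozbudak & Proposed method\\
\midrule
Layout & $m=2n$ & any & any\\
Logical qudits & $2n(n-2t)$ & $mn-2t\max\{m,2n\}$ & $(m-2t-s)(n-t-s)$\\
Range of $t$ & $t<n/2$ & $t<\min\{m/4,n/2\}$ & $t<\min\{\frac{m-s}2,n-s\}$\\
Failure probability & $0$ & $0$ & at most $2q^{-s}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{Numbers of Logical Qubits (a Dash Marks a Negative Value)}\label{tab:values}
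\begin{tabular}{rrrrrr}
\toprule
$m$ & $n$ & $t$ & $K_{\mathrm{exact}}$ & $K_{\mathrm{Ham}}$ & Proposed, $s=21$\\
\midrule
512 & 256 & 32 & 98304 & 99328 & 86681\\
512 & 256 & 112 & 16384 & 28928 & 32841\\
512 & 256 & 192 & -- & -- & 4601\\
128 & 1024 & 24 & 32768 & 79424 & 57761\\
512 & 1024 & 200 & -- & 52288 & 73073\\
\bottomrule
\end{tabular}
\end{table}

The proposed codes improve on the earlier ones in three respects.
\begin{enumerate}
\item More correctable faults at the same rate\\
For $m=2n$, the rate of \cite{NM,MO} is $1-2t/n$, whereas ours tends to $(1-t/n)^2$. At
rate $R$, the correctable rank rises from $n(1-R)/2$ to $n(1-\sqrt R)$. This is a factor
of $2/(1+\sqrt R)$, and the guaranteed number of correctable faulty gates rises by the
same factor. When $m/n$ tends to $0$ or to $\infty$, the factor tends to $2$ at every rate.

\item Rates above the quantum Hamming bound\\
More than $\frac14q^{t(m+2n-t)}$ labels have rank $t$, as one sees by counting those with
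an invertible leading $t\times t$ block. A stabilizer code has $q^{mn-K}$ syndromes. A
decoder that identifies at least half of these errors therefore needs
$K\le K_{\mathrm{Ham}}+3$. Our decoder never learns the $Z$ part of the error on the trap,
and it gains $t^2-O(s(m+n))$ qudits over this bound. Degenerate codes are known to
outperform random codes on some Pauli channels \cite{DSS}. For $\mathcal N_t$,
Corollary~\ref{cor:capacity} determines the size of the gain up to the stated error terms.

\item Optimality with a simple decoder\\
By Corollary~\ref{cor:rate}, no code has a higher asymptotic rate. This rate is reached by
linear algebra over $\F$, without extension fields or Gabidulin codes.
\end{enumerate}

These gains have a price. The proposed codes have minimum rank distance at most $2$, so
they do not contradict Theorem~\ref{thm:MO}, and they do not protect against an adversary
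who knows the seed. In addition,
\[
  K-K_{\mathrm{exact}}=t\,|m-2n|+2t^2-s(m+n-3t-s).
\]
For small $t$ the last term can dominate, as in the first row of Table~\ref{tab:values},
and the exact codes are then preferable. Finally, the upper bound concerns the rank model
of noise. A code designed for one particular circuit faces fewer errors and may do better.

\section{Conclusion}\label{sec:conclusion}

We determined the optimal asymptotic rate of quantum codes that correct errors of rank $t$
on a stacked memory with vanishing failure probability. It is $(1-2t/m)(1-t/n)$ for
$t\le\min\{m/2,n\}$, and zero beyond this range. The range of correctable ranks is thus
twice that of the best exact codes, on every layout and over every finite field.

The rate is attained by stabilizer codes that combine a trap with one erasure code per
cell, and for Pauli errors no shared randomness is needed. The upper bound holds for all
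quantum codes and follows from comparing rank errors with row and column erasures.

Two questions remain open. The first is whether the term of order $(m+n)\sqrt t$ in the
upper bound can be reduced. The second is whether the same rate can be reached without a
shared seed for all rank-$t$ channels, and not only for Pauli errors.

\begin{thebibliography}{99}\small

\bibitem{DZ} N. Delfosse and G. Z\'emor, ``Correction of circuit faults in a stacked
quantum memory using rank-metric codes,'' arXiv:2411.09173, 2024.

\bibitem{NM} R. Nizuka and R. Matsumoto, ``Construction of quantum rank-metric codes using
Hermitian orthogonality,'' arXiv:2605.02571, 2026.

\bibitem{KLJK} M. Kim, S. Lee, J. Jeon, and Y.-S. Kim, ``Singleton-optimal rank-metric CSS
codes: Equality structure and exact projected-recovery radii,'' arXiv:2609.36465, 2026.

\bibitem{MO} R. Matsumoto and F. \"Ozbudak, ``Singleton bounds and optimal stabilizer
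constructions for quantum rank-metric codes,'' arXiv:2612.30645, 2026.

\bibitem{CGS} C. Cr\'epeau, D. Gottesman, and A. Smith, ``Approximate quantum
error-correcting codes and secret sharing schemes,'' in \emph{Proc. EUROCRYPT}, 2005.

\bibitem{BGG} T. Bergamaschi, L. Golowich, and S. Gunn, ``Approaching the quantum
Singleton bound with approximate error correction,'' in \emph{Proc. STOC}, 2024.

\bibitem{SH} S. Song and M. Hayashi, ``Secure quantum network code without classical
communication,'' arXiv:1801.03306, 2018.

\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters,
``Mixed-state entanglement and quantum error correction,'' \emph{Phys. Rev. A}, vol.~54,
1996.

\bibitem{MTW} F. Ma, X. Tan, and J. Wright, ``Haar random codes attain the quantum Hamming
bound, approximately,'' arXiv preprint, 2025.

\bibitem{MU} A. Montanari and R. Urbanke, ``Iterative coding for network coding,''
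\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{SKK} D. Silva, F. R. Kschischang, and R. K\"otter, ``Communication over
finite-field matrix channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
arXiv:0807.1372.

\bibitem{KKKS} A. Ketkar, A. Klappenecker, S. Kumar, and P. K. Sarvepalli, ``Nonbinary
stabilizer codes over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum
Information}. Cambridge University Press, 2010.

\bibitem{Ahl} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily
varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, 1978.

\bibitem{SKK08} D. Silva, F. R. Kschischang, and R. K\"otter, ``A rank-metric approach to
error control in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
arXiv:0711.0708.

\bibitem{Tay} D. E. Taylor, \emph{The Geometry of the Classical Groups}. Heldermann, 1992.

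\bibitem{Alb} A. A. Albert, ``Symmetric and alternate matrices in an arbitrary field, I,''
\emph{Trans. Amer. Math. Soc.}, vol.~43, 1938.

\bibitem{CC} N. J. Cerf and R. Cleve, ``Information-theoretic interpretation of quantum
error-correcting codes,'' \emph{Phys. Rev. A}, vol.~56, 1997.

\bibitem{Dev} I. Devetak, ``The private classical capacity and quantum capacity of a
quantum channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{DSS} D. P. DiVincenzo, P. W. Shor, and J. A. Smolin, ``Quantum-channel capacity
of very noisy channels,'' \emph{Phys. Rev. A}, vol.~57, 1998.

\end{thebibliography}
\end{document}
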